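\documentclass[prl,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Scaling dynamics of a harmonically driven Fermi gas at arbitrary scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scale-invariant Fermi gas moves self-similarly in a time-dependent isotropic harmonic trap. We extend this result to arbitrary scattering length $a$ in one and three dimensions, without perturbation theory. For any trap protocol, particle number and temperature, the density profile and the cloud radius obey the scaling law up to explicit errors controlled by the velocity $\hbar/m|a|$. Under periodic modulation, exponential heating is confined to the instability zones of the scale-invariant gas, and its rate is independent of $a$. Inside these zones the drive restores the broken symmetry. At every $a$, each scale-invariant solution is approached in norm by an exact solution, and above a finite threshold in $|a|$ all solutions are of this kind.
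\end{abstract}

\maketitle

\textit{Introduction:}
An exact solution that rests on a symmetry is useful to the extent that it is robust, since no experiment sits precisely at the symmetric point. Here we ask how much of the dynamics dictated by scale invariance survives at a finite scattering length $a$. We take $N=N_\uparrow+N_\downarrow$ fermions of mass $m$ with zero-range interactions and any polarization, and set $\hbar=1$. In $d=3$ and $d=1$ the Hamiltonian is
\beq \label{H}
H=H_0+gW,\qquad g=-1/a .
\eeq
In $d=3$, $H_0$ describes the unitary gas and $W\ge0$ is the Tan contact divided by $4\pi m$ \cite{Tan,WC12}. In $d=1$, $H_0$ describes the ideal gas and $W=(2/m)\sum\delta(x_i-x_j)$, summed over pairs of opposite spin. The trap adds $\omega^2(t)C$ with $C=\frac m2\sum_i{\bf x}_i^2$. The case $d=2$ is treated separately.

For $g=0$ the evolution is a scaling transformation \cite{PR,Castin}. Moroz \cite{Moroz} formulated it for Fermi gases in any dimension and used it to obtain undamped breathing modes and the chart of parametric resonances. The theory has since been developed further \cite{Das,Peng} and tested in spherical traps \cite{exp}. For $g\ne0$ the solution stays exact if $a$ is varied in proportion to the cloud size \cite{Gritsev}. At fixed $a$, the breathing levels are known to first order in $1/a$ \cite{Moroz,WC12}, and expansions about the fixed point describe the long-time dynamics and entropy production near resonance \cite{Maki}. To our knowledge, no earlier result bounds the error of the scaling solution at arbitrary $a$ or determines the fate of its parametric resonances.

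We do both by combining the symmetry with the stability bound
\beq \label{stab}
H\ge -B,\qquad B=\frac{mNu^2}{2},\qquad u=\frac1{m|a|},
\eeq
valid for every $a$. It says that the binding energy per particle never exceeds that of a dimer. In $d=1$ it follows from the Bethe ansatz \cite{GY}. After results for special particle numbers \cite{MS}, Goto recently proved $H\ge-2N_\uparrow N_\downarrow/(Nma^2)$ in $d=3$ and $H\ge-\sqrt{N_\uparrow N_\downarrow}/(ma^2)$ in $d=2$, where $1/ma^2$ is the dimer binding energy \cite{Goto}. Both imply Eq.~\eqref{stab}. Our results are proved in the Supplemental material.

\textit{Time evolution at finite scattering length:}
Let $\omega=\omega_{\rm in}>0$ for $t<0$. For $t>0$ let $\omega^2(t)$ be piecewise smooth and of either sign. Define the scaling function by
\beq \label{erm}
\ddot\lambda=\frac{\omega_{\rm in}^2}{\lambda^3}-\omega^2(t)\lambda,\qquad \lambda(0)=1,\quad\dot\lambda(0)=0 .
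\eeq
With ${\bf X}=({\bf x}_1,\dots,{\bf x}_N)$, the familiar substitution
\beq \label{lens}
\psi({\bf X},t)=\lambda^{-dN/2}e^{im\dot\lambda X^2/2\lambda}\,\phi({\bf X}/\lambda,t)
\eeq
gives $i\lambda^2\partial_t\phi=(H_0+g\lambda W+\omega_{\rm in}^2C)\phi$. At $g=0$ a stationary state remains stationary in this comoving frame. An initial density $n_0$ with root-mean-square radius $r_0$ then evolves into \cite{Castin,Moroz}
\beq \label{scaling}
n_{\rm sc}({\bf x},t)=\lambda^{-d}n_0({\bf x}/\lambda),\qquad r_{\rm sc}=\lambda r_0 .
\eeq

To compare two profiles we use the Kantorovich distance
\beq
\dist(n,n')=\sup_{|\nabla f|\le1}\frac1N\Big|\int d{\bf x}\,f\,(n-n')\Big| ,
\eeq
which is the least mean displacement per atom that turns one into the other. Suppose that the gas starts in its ground state or a thermal state at scattering length $a$, with energy $E$. Then its true density $n$ obeys, for all $t>0$,
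\beq \label{density}
\begin{split}
\dist(n,n_{\rm sc})&\le\lambda(t)\int_0^t\frac{w(s)}{\lambda^2(s)}\,ds,\\
w&=\min\Big\{\sqrt{2uvL+u^2L^2},\ \sqrt\chi\,uL\Big\}.
\end{split}
\eeq
Here $v^2=2(E+B)/mN$ and
\beq
L(t)=|\lambda(t)-1|+\int_0^t|\dot\lambda|\,ds .
\eeq
The number $\chi=(m/N)\sup_g(-\partial_g^2F)$ is the largest equilibrium contact susceptibility, where $F$ is the free energy in the initial trap at the initial temperature. We put $\chi=\infty$ if $F$ is not twice differentiable. The first entry of the minimum needs no equation of state.

At $1/a=0$, Eq.~\eqref{density} reduces to Eq.~\eqref{scaling}. Near unitarity a degenerate gas with Fermi momentum $k_F$ has $v\sim\omega_{\rm in}r_0\sim k_F/m$. The relative error is thus governed by $1/k_F|a|$, with no additional factor of $N$.

The same method applies to arbitrary states. Let $D=\frac12\sum_i({\bf x}_i\cdot{\bf p}_i+{\bf p}_i\cdot{\bf x}_i)$. To each real or complex solution of
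\beq \label{hill}
\ddot z=-\omega^2(t)z
\eeq
we attach the quantity $P_z\ge0$ defined by
\beq \label{P}
P_z^2=\frac2{mN}\av{|z|^2(H+B)-{\rm Re}(\bar z\dot z)D+|\dot z|^2C}.
\eeq
For $g=0$ this is the conserved Lewis--Riesenfeld invariant \cite{LR}. For any $a$ and any state with finite $\av{H}$ and $\av{C}$ we find
\beq \label{drift}
|P_z(t_2)-P_z(t_1)|\le u\int_{t_1}^{t_2}|\dot z|\,dt .
\eeq
Let $\zeta(s)$ be the solution of Eq.~\eqref{hill} with $\zeta(t)=0$ and $\dot\zeta(t)=1$. Then $P_\zeta(t)$ is the radius $r(t)$. For every stationary initial state, pure or mixed, this leads to
\beq \label{radius}
|r(t)-\lambda(t)r_0|\le u\Big(|\zeta(0)|+\int_0^t|\dot\zeta|\,ds\Big).
\eeq
The right side depends neither on $N$ nor on the state.

\textit{Sudden quench:}
If the frequency jumps to $\omega_{\rm f}$ at $t=0$, then $\lambda^2=\cos^2\omega_{\rm f}t+(\omega_{\rm in}/\omega_{\rm f})^2\sin^2\omega_{\rm f}t$ \cite{Moroz} and $\zeta(s)=\omega_{\rm f}^{-1}\sin\omega_{\rm f}(s-t)$. During the first $k$ breathing periods, $t\le k\pi/\omega_{\rm f}$, Eq.~\eqref{radius} gives
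\beq \label{quench}
|r(t)-\lambda(t)r_0|\le\frac{2k}{m|a|\omega_{\rm f}} .
\eeq
The dephasing caused by the first-order level shifts \cite{Moroz,WC12} is also linear in $t/a$. Eq.~\eqref{quench}, however, includes damping and all higher orders, and it does not assume nondegenerate levels. The ideal swing of the radius is $r_0|\omega_{\rm in}-\omega_{\rm f}|/\omega_{\rm f}$. At any temperature, at least half of it therefore survives while $k\le m|a|r_0|\omega_{\rm in}-\omega_{\rm f}|/8$. For release into free space the bound \eqref{radius} is $2t/m|a|$.

\textit{Periodic modulation:}
Now let $\omega^2(t)$ have period $T$. The center of mass separates and does not feel the interaction. Eqs.~\eqref{stab} and \eqref{drift} hold also for the internal parts of $H$, $D$ and $C$, and in this section the radius and the energy are the internal ones.

The stability chart of the scale-invariant gas is that of Eq.~\eqref{hill} \cite{Moroz,Das}. In a stable zone we find $r=O(t)$ and $\av H=O(t^2)$ for every $a$. On the zone boundaries the growth is at most polynomial. Interactions thus create no new region of exponential heating, even where the drive is resonant with the shifted breathing mode.

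In an unstable zone Eq.~\eqref{hill}, continued periodically to $t<0$, has real Floquet solutions $\gamma_\pm$ with
\beq
|\gamma_\pm(t+T)|=e^{\pm\mu T}|\gamma_\pm(t)|,\qquad \dot\gamma_+\gamma_--\gamma_+\dot\gamma_-=1
\eeq
and $\mu>0$. Write $P_\pm=P_{\gamma_\pm}$ and
\beq
V_+(t)=\int_{-\infty}^t|\dot\gamma_+|\,ds,\qquad V_-(t)=\int_t^\infty|\dot\gamma_-|\,ds .
\eeq
For every $a$ and every initial state of finite energy and radius, the limit $\rho=P_-(\infty)$ exists, $|\rho-P_-(0)|\le uV_-(0)$, and
\beq \label{growth}
\big|r-\rho|\gamma_+|\big|\le u\big(|\gamma_+|V_-+|\gamma_-|V_+\big)+|\gamma_-|P_+(0).
\eeq
The first term on the right is periodic and the second decays. Similarly, $\sqrt{2\av{H+B}/mN}=\rho|\dot\gamma_+|+O(1)$. There are therefore only two possibilities. If $\rho=0$, the radius and the energy stay bounded. If $\rho>0$, they grow with exactly the exponent and the waveform of the scale-invariant gas, and the error in the radius remains bounded forever.

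The whole profile follows the radius. Take $t_1<t_2$ with no zero of $\gamma_+$ in $[t_1,t_2]$, and dilate $n(t_1)$ by $\gamma_+(t_2)/\gamma_+(t_1)$. Its distance from $n(t_2)$ stays bounded when both times are advanced by any number of periods, although the cloud grows exponentially.

The bounded alternative can be excluded for all states at once. Let $\epsilon_N\omega$ be the internal ground-state energy of the $g=0$ gas in a static trap of frequency $\omega$. Then $\rho>0$ for every initial state if
\beq \label{crit}
ma^2\,\frac{\epsilon_N}{N}>\tau_0\equiv\min_t\,(V_++|\gamma_+|)(V_-+|\gamma_-|).
\eeq
In $d=1$, $\epsilon_N=(N_\uparrow^2+N_\downarrow^2-1)/2$, so this holds at any $a$ once $N$ is large enough. For an estimate in $d=3$, take a large balanced gas with the local-density value $\epsilon_N\simeq\sqrt{\xi_{\rm B}}(3N)^{4/3}/4$ and Bertsch parameter $\xi_{\rm B}\simeq0.37$. At the center of a weak principal resonance, $V_\pm\simeq2\sqrt{\omega_{\rm in}}\,e^{\pm\mu t}/\pi\mu$. Eq.~\eqref{crit} then reads $k_F|a|\gtrsim1.3\,\omega_{\rm in}/\mu$, where $k_F^2/2m=(3N)^{1/3}\omega_{\rm in}$.

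In $d=2$ scale invariance is broken logarithmically, and we obtain the exponents only. At any $a$ the growth in a stable zone is subexponential. In an unstable zone $\av{H+B+C/T^2}$ either stays bounded or has growth exponent exactly $2\mu$.

\textit{Restoration of the symmetry:}
The coupling $g$ is a relevant perturbation, and in free expansion its effect accumulates with time \cite{Maki}. Since the comoving coupling $g\lambda$ reaches exponentially large values at a parametric resonance, one might expect the scaling wave function to be lost. However, a unit of laboratory time is only $\lambda^{-2}$ units of comoving time. The accumulated coupling is $g\int dt/\lambda$, and in an unstable zone this integral converges.

This observation can be made exact. Let $U(t)$ and $U_0(t)$ be the many-body propagators at scattering length $a$ and at $g=0$, for a drive inside an unstable zone.

(i) For every $a\neq0$ and $N$ the strong limit
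\beq \label{moller}
M=\lim_{t\to\infty}U^\dagger(t)U_0(t)
\eeq
exists. For $\varphi$ of finite energy and radius,
\beq \label{rate}
\|U(t)M\varphi-U_0(t)\varphi\|=O\big(\sqrt t\,e^{-\mu t/4}\big).
\eeq
Each scaling wave function of Refs.~\cite{Castin,Moroz} is therefore the exact late-time form of a solution anywhere in the BCS--BEC crossover.

(ii) There is a finite time $\tau_1$, depending only on the function $\omega^2(t)$, such that $M$ is unitary whenever
\beq \label{complete}
ma^2>N\tau_1 .
\eeq
In this range every initial state $\psi$ converges in norm to the scale-invariant solution $U_0(t)M^\dagger\psi$. The probability distributions of all observables converge with it. Moreover $U(T)=MU_0(T)M^\dagger$, so the Floquet operators with and without scale invariance are unitarily equivalent.

Wave operators in parametrically unstable fields were constructed earlier for one particle in an external potential \cite{Korotyaev}, and scattering is known for nonlinear Schr\"odinger equations in inverted traps \cite{Carles}. Here $N$ is arbitrary, and in $d=3$ the reference dynamics $U_0$ is itself strongly interacting.

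\textit{Conclusion:}
We have shown that the stability of the Fermi gas limits how fast a finite scattering length can spoil its scaling dynamics. This gave error bounds for the density and the radius under any trap protocol, the exact growth law at parametric resonance, and convergence of the driven wave function to a scale-invariant one. Eqs.~\eqref{quench} and \eqref{growth} can be tested by imaging in existing spherical traps \cite{exp}, as long as the zero-range and harmonic approximations hold. We have not proved (ii) outside the range \eqref{complete}, which shrinks as $N$ grows. Doing so would require showing that no bound cluster survives the drive indefinitely. A finite effective range and trap anisotropy are not covered.

\clearpage

\begin{center}
{\bf Supplemental material}
\end{center}

\textit{Zero-range model and comoving frame:}
Besides Eq.~\eqref{stab} we use the following standard properties of the model \cite{Tan,WC12,Castin}.
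\begin{itemize}
\item $H_0$ and $W\ge0$ are quadratic forms on a domain that does not depend on $a$.
\item Dilating the wave function by $\lambda$ multiplies them by $\lambda^{-2}$ and $\lambda^{-1}$ respectively.
\item Multiplying the wave function by $e^{i\sum_if({\bf x}_i)}$ leaves $\av W$ unchanged and adds
\beq \label{gauge}
\int d{\bf x}\Big({\bf j}\cdot\nabla f+\frac{n|\nabla f|^2}{2m}\Big)
\eeq
to $\av{H_0}$. Here ${\bf j}$ is the particle current, which obeys the continuity equation.
\end{itemize}
Let $\mathcal D$ be the dense set of wave functions with finite $\av{H_0}$ and $\av C$.

Let $z$ solve Eq.~\eqref{hill} with $\kappa={\rm Im}(\bar z\dot z)\ne0$. Then $\kappa$ is constant, $\lambda=|z|$ never vanishes, $\ddot\lambda=\kappa^2/\lambda^3-\omega^2\lambda$, and $|\dot z|^2=\dot\lambda^2+\kappa^2/\lambda^2$. The substitution \eqref{lens} gives
\beq
i\lambda^2\partial_t\phi=A(G(t))\phi,\qquad A(G)=H_0+GW+\kappa^2C ,
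\eeq
with $G(t)=g\lambda(t)$. This remains true if $g$ is switched on and off in time. The forms $A(G)$ share the domain $\mathcal D$ and $G(t)$ is piecewise smooth, so the evolution is unitary and preserves $\mathcal D$ \cite{Kisynski}. Averages in the comoving state, written $\av\cdot_t$, obey the sweep theorem \cite{Tan}
\beq \label{sweep}
\frac{d}{dt}\av{A(G(t))}_t=\dot G\,\av W_t .
\eeq

\textit{Basic inequality:}
Suppose that a function $\Phi$ satisfies $\Phi''\ge-2\beta$ and that
\beq
R(t,G)\equiv\av{A(G)}_t-\Phi(G)\ge0
\eeq
for all $t$ and all real $G$. Since $A$ is affine in $G$, for every real $s$ we have
\beq
0\le R(t,G+s)\le R(t,G)+s\,\partial_GR(t,G)+\beta s^2 .
\eeq
The discriminant of the right side cannot be positive. This gives Glaeser's inequality \cite{Glaeser}
\beq \label{gl}
(\partial_GR)^2\le4\beta R .
\eeq
By Eq.~\eqref{sweep}, $\frac d{dt}R(t,G(t))=\dot G\,\partial_GR$. We apply Eq.~\eqref{gl} to the derivatives of $\sqrt{R+\varepsilon}$, integrate, and let $\varepsilon\to0$. The result is
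\begin{align}
\big|\sqrt{R(t,G)}-\sqrt{R(t,G')}\big|&\le\sqrt\beta\,|G-G'| ,\label{jump}\\
\Big|\Big[\sqrt{R(t,G(t))}\Big]_{t_1}^{t_2}\Big|&\le\sqrt\beta\int_{t_1}^{t_2}|\dot G|\,dt .\label{flow}
\end{align}

\textit{Proof of Eq.~\eqref{drift}:}
By Eq.~\eqref{stab}, the choice
\beq \label{choice}
\Phi(G)=-NG^2/2m,\qquad\beta=N/2m
\eeq
is admissible for every state. The three properties above give $R(t,g\lambda)=mNP_z^2/2$. Since $|\dot\lambda|\le|\dot z|$, Eq.~\eqref{flow} yields Eq.~\eqref{drift}. A real solution $\gamma$ is treated as the limit of $\gamma+i\varepsilon\gamma'$, with $\gamma'$ an independent real solution. Any other solution with $\kappa=0$ is a constant phase times a real one.

We record three consequences. Define $p_z$ by Eq.~\eqref{P} with $H_0$ in place of $H+B$, so that $R(t,0)=mNp_z^2/2$. First, Eq.~\eqref{jump} gives
\beq \label{Pp}
|P_z-p_z|\le u|z| .
\eeq
Second, $\av W_t=|z|\av W$, so Eq.~\eqref{gl} at $G=0$ bounds the laboratory contact by
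\beq \label{contact}
\av W\le Np_z/|z| .
\eeq
Third, $P_\gamma^2$ is a nonnegative quadratic form on the real solutions $\gamma$. Hence $P_\gamma$ obeys the triangle inequality in $\gamma$.

\textit{Proof of Eq.~\eqref{density}:}
Take $\lambda$ from Eq.~\eqref{erm}, so that $\kappa=\omega_{\rm in}$ and $A(g)$ is the initial Hamiltonian. Define the excess energy $Q(t)=\av{A(g)}_t-E$. Following $G$ from $g$ to $g\lambda(t)$ with Eq.~\eqref{flow}, and back to $g$ with Eq.~\eqref{jump}, we get
\beq \label{loop}
\sqrt{R(t,g)}\le\sqrt{R(0,g)}+\sqrt\beta\,|g|L(t).
\eeq
With the choice \eqref{choice} this reads $\sqrt{E+B+Q}\le\sqrt{E+B}+\sqrt BL$, that is, $2Q/mN\le2uvL+u^2L^2$.

Let $\Theta\ge0$ and $S$ be the initial temperature and entropy. The evolution conserves $S$, so by the Gibbs variational principle $\Phi(G)=F(G)+\Theta S$ is admissible too, with $\beta=N\chi/2m$. For this choice $R(t,g)=Q(t)$ and $R(0,g)=0$, and Eq.~\eqref{loop} gives $2Q/mN\le\chi u^2L^2$. Together, the two bounds say that $2Q/mN\le w^2$.

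A gauge transformation also conserves $S$, so it cannot lower $\av{A(g)}_t$ below $E$. Thus $Q$ plus the expression \eqref{gauge}, evaluated with the comoving density $\tilde n$ and current $\tilde{\bf j}$, is nonnegative. Replacing $f$ by $sf$ and minimizing over $s$ gives
\beq \label{current}
\Big|\int d{\bf x}\,\tilde{\bf j}\cdot\nabla f\Big|^2\le\frac{2Q}m\int d{\bf x}\,\tilde n|\nabla f|^2\le N^2w^2
\eeq
for $|\nabla f|\le1$. The continuity equation $\lambda^2\partial_t\tilde n=-\nabla\cdot\tilde{\bf j}$ now implies $\dist(\tilde n,n_0)\le\int_0^tw\,ds/\lambda^2$. Dilating both profiles by $\lambda(t)$ multiplies their distance by $\lambda(t)$, which proves Eq.~\eqref{density}.

\textit{Proof of Eq.~\eqref{radius}:}
A stationary state has $\av D=0$ and obeys the virial theorem $2\av H-g\av W=2\omega_{\rm in}^2\av C$ \cite{Tan,Werner}. With $q^2=2\av{H+B}/mN$, this reads
\beq
q^2-\omega_{\rm in}^2r_0^2=\frac{g}{mN}\Big(\av W+\frac{Ng}m\Big).
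\eeq
Applying Eq.~\eqref{gl} to the nonnegative function $\av{H_0+GW}+NG^2/2m$ at $G=g$ gives $|\av W+Ng/m|\le Nq$. Hence $|q^2-\omega_{\rm in}^2r_0^2|\le uq$, and so $|q-\omega_{\rm in}r_0|\le u$.

Let $\gamma_1$ and $\gamma_2$ solve Eq.~\eqref{hill} with initial data $(1,0)$ and $(0,1)$. Then $\lambda^2=\gamma_1^2+\omega_{\rm in}^2\gamma_2^2$ and $\zeta(s)=\gamma_1(t)\gamma_2(s)-\gamma_2(t)\gamma_1(s)$. Therefore
\beq
\begin{split}
\lambda^2(t)r_0^2&=\zeta^2(0)\,\omega_{\rm in}^2r_0^2+\dot\zeta^2(0)\,r_0^2,\\
P_\zeta^2(0)&=\zeta^2(0)\,q^2+\dot\zeta^2(0)\,r_0^2 .
\end{split}
\eeq
It follows that $|P_\zeta(0)-\lambda(t)r_0|\le u|\zeta(0)|$. Since $P_\zeta(t)=r(t)$, Eq.~\eqref{drift} completes the proof.

\textit{Growth under periodic modulation:}
Let $\gamma_\pm$ be any two real solutions with $\dot\gamma_+\gamma_--\gamma_+\dot\gamma_-=1$. At a fixed time $t$ put
\beq \label{basis}
\begin{split}
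\zeta(s)&=\gamma_-(t)\gamma_+(s)-\gamma_+(t)\gamma_-(s),\\
\eta(s)&=\dot\gamma_+(t)\gamma_-(s)-\dot\gamma_-(t)\gamma_+(s).
\end{split}
\eeq
Then $P_\zeta(t)=r$ and $P_\eta^2(t)=2\av{H+B}/mN$. In a stable zone all solutions and their derivatives are bounded. Eq.~\eqref{drift} gives $P_\pm=O(t)$, and the triangle inequality gives the same for $P_\zeta(t)$ and $P_\eta(t)$. On a zone boundary the solutions and their derivatives are $O(t)$, and the same argument gives polynomial bounds.

In an unstable zone we take the Floquet solutions. Since $V_-(t)\to0$, Eq.~\eqref{drift} shows that $P_-$ has a limit $\rho$ and that
\beq \label{pm}
|P_-(t)-\rho|\le uV_-(t),\quad P_+(t)\le P_+(0)+uV_+(t).
\eeq
The triangle inequality for $\zeta$ gives $\big|r-|\gamma_+|P_-\big|\le|\gamma_-|P_+$, and Eq.~\eqref{growth} follows. The energy is treated in the same way with $\eta$.

For the profile we include the center of mass and use the comoving frame with $\lambda=|\gamma_+|$ and $\kappa=0$ on $[t_1,t_2]$. With the choice \eqref{choice}, $R$ is nonnegative in every state, in particular after a gauge transformation. The argument leading to Eq.~\eqref{current} thus applies with $Q$ replaced by $R(t,g\lambda)=mNP_+^2/2$. The distance in question is at most $|\gamma_+(t_2)|\int_{t_1}^{t_2}P_+\,ds/\gamma_+^2$. By Eq.~\eqref{pm} this stays bounded under $t_{1,2}\to t_{1,2}+kT$.

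To prove the criterion \eqref{crit}, take $z=s\gamma_++i\gamma_-/s$ with $s>0$, for which $|\kappa|=1$. Then $\frac{mN}2(s^2p_+^2+s^{-2}p_-^2)=\av{A(0)}_t\ge\epsilon_N$, where $p_\pm=p_{\gamma_\pm}$. Minimizing over $s$ gives the uncertainty relation
\beq
mN\,p_+p_-\ge\epsilon_N .
\eeq
If $\rho=0$, Eqs.~\eqref{Pp} and \eqref{pm} give $p_-\le u(V_-+|\gamma_-|)$ and $p_+\le P_+(0)+u(V_++|\gamma_+|)$. Let $t\to\infty$ through the minima of the periodic function in Eq.~\eqref{crit}. We obtain $\epsilon_N\le mNu^2\tau_0$, which contradicts Eq.~\eqref{crit}.

\textit{Comparison of two evolutions:}
Allow the coupling to be $g\,h(t)$, where $h$ takes the values $0$ and $1$ and switches finitely often per period. Eqs.~\eqref{jump} and \eqref{flow} give
\beq \label{var}
|p_z(t_2)-p_z(t_1)|\le u\sum\Big(|z(s_1)|+|z(s_2)|+\int_{s_1}^{s_2}|\dot z|\,dt\Big),
\eeq
where the sum runs over the maximal intervals $[s_1,s_2]\subset[t_1,t_2]$ on which $h=1$.

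Let $\psi$ and $\psi'$ evolve with switching functions $h$ and $h'$ from the same normalized state in $\mathcal D$ at time $t_1$. Then $\frac d{dt}\av{\psi|\psi'}=ig(h-h')\av{\psi|W|\psi'}$ and $\|\psi-\psi'\|^2=2-2{\rm Re}\av{\psi|\psi'}$. The Cauchy--Schwarz inequality for $W\ge0$ and Eq.~\eqref{contact} yield
\beq \label{compare}
\|\psi(t)-\psi'(t)\|^2\le2mNu\int_{t_1}^t|h-h'|\frac{\sqrt{p_zp'_z}}{|z|}\,ds ,
\eeq
where $p_z$ and $p_z'$ refer to $\psi$ and $\psi'$.

Below, $\Lambda=e^{\mu T}$ and $I_k=[kT,(k+1)T]$. The letter $c$ denotes positive constants that depend only on $\gamma_\pm$. Shifting the origin of time multiplies $M$ by fixed unitaries that preserve $\mathcal D$, so we may assume $\gamma_+(0)\ne0$. By the Wronskian condition, $\dot\gamma_+$ and $\gamma_-$ are nonzero at every zero of $\gamma_+$. In particular there are finitely many zeros per period.

\textit{Proof of (i):}
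Take $z=\gamma_++i\gamma_-$. For $s\in I_0$,
\beq
|z(kT+s)|^2=\Lambda^{2k}\gamma_+^2(s)+\Lambda^{-2k}\gamma_-^2(s).
\eeq
Thus $|z|\ge c\Lambda^k(|s-s_0|+\Lambda^{-2k})$ in a fixed neighborhood of each zero $s_0$ of $\gamma_+$, and $|z|\ge c\Lambda^k$ elsewhere. Consequently
\beq
\int_{I_k}\frac{dt}{|z|}\le c(1+k)\Lambda^{-k}.
\eeq
Let $\varphi(t)=U_0(t)\varphi$ with $\varphi\in\mathcal D$ normalized. Along this solution $p_z$ has a constant value $p$. On $I_k$, let $\psi_k(t)$ be the solution with $h=1$ that equals $\varphi(t)$ at $t=kT$. By Eq.~\eqref{var} it has $p_z\le p+cu\Lambda^k$. Eq.~\eqref{compare} then gives, uniformly on $I_k$,
\beq
\|\psi_k(t)-\varphi(t)\|=O\big(\sqrt{1+k}\,\Lambda^{-k/4}\big).
\eeq
The left side equals $\|U^\dagger(t)\varphi(t)-U^\dagger(kT)\varphi(kT)\|$. The right side is summable in $k$, so $U^\dagger(t)\varphi(t)$ converges, and the tail of the sum gives Eq.~\eqref{rate}. Since $\mathcal D$ is dense and the propagators are unitary, the limit \eqref{moller} exists on all states and is an isometry.

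\textit{Proof of (ii):}
Let $\mathcal S$ be the range of $M$, a closed subspace. Periodicity gives $U(T)M=MU_0(T)$. Hence $U(T)$ maps $\mathcal S$ onto itself and preserves the distance of any state from $\mathcal S$. In the spirit of Enss's method \cite{Enss}, we show that no state can be orthogonal to $\mathcal S$. Let $\psi\in\mathcal D$ be normalized.

\emph{Step 1: resetting the clock.} By Eq.~\eqref{var}, the true evolution obeys $p_+(kT)\le p_+(0)+cu\Lambda^k$. If we regard $U(kT)\psi$ as a new initial state at $t=0$, its value of $p_+$ is $\Lambda^{-k}p_+(kT)$. Taking $k$ large, we may therefore assume $p_+(0)\le cu$ without changing the distance from $\mathcal S$.

\emph{Step 2: an auxiliary evolution.} Fix $\delta>0$ so small that $\{s\in I_0:|\gamma_+|<\delta\}$ consists of one interior interval around each zero, on which $|\dot\gamma_+|$ and $|\gamma_-|$ are bounded away from zero. Define the windows
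\beq
Z_k=\{t\in I_k:\ |\gamma_+(t)|<\delta\Lambda^{-k}\},
\eeq
which are empty if $\gamma_+$ has no zeros. The length of $Z_k$ is at most $c\Lambda^{-2k}$, and
\beq
\int_{I_k\setminus Z_k}\frac{dt}{|\gamma_+|}\le c(1+k)\Lambda^{-k}.
\eeq
Let $\varphi(t)$ evolve from $\psi$ with $h=1$ in the windows and $h=0$ elsewhere. Each window in $I_k$ contributes $4\delta\Lambda^{-k}$ to the sum in Eq.~\eqref{var} with $z=\gamma_+$. These contributions are summable, so $p_+\le cu$ along $\varphi(t)$ for all $t$.

\emph{Step 3: $\varphi(t)$ stays close to the true solution.} The solution $\psi_k$ with $h=1$ that starts from $\varphi(kT)$ has $p_+\le cu\Lambda^k$ on $I_k$. Its coupling differs from that of $\varphi$ only outside $Z_k$. Eq.~\eqref{compare} with $z=\gamma_+$ gives
\beq
\|\psi_k(t)-\varphi(t)\|^2\le c\,mNu^2(1+k)\Lambda^{-k/2}
\eeq
on $I_k$. Summing the square roots as in the proof of (i), we find for all $t$
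\beq \label{shadow}
\|U(t)\psi-\varphi(t)\|\le\sqrt{N\tau_1/ma^2}.
\eeq
Here $\tau_1=c\big(\sum_{k\ge0}\sqrt{1+k}\,\Lambda^{-k/4}\big)^2$ depends only on the drive.

\emph{Step 4: $\varphi(t)$ becomes scale invariant.} Take $z=\gamma_++i\gamma_-$. On $Z_k$, $|z|$ lies between two constant multiples of $\Lambda^{-k}$, and $|\dot z|\le c\Lambda^k$. The windows in $I_k$ thus contribute at most $c\Lambda^{-k}$ to the sum in Eq.~\eqref{var}, and $p_z$ is bounded along $\varphi(t)$. On $I_k$, compare $\varphi(t)$ with the solution with $h=0$ that starts from $\varphi(kT)$. The couplings now differ only on $Z_k$, so by Eq.~\eqref{compare} the squared distance is $O(\Lambda^{-2k}\Lambda^k)$. The square roots are summable. Hence $U_0^\dagger(t)\varphi(t)$ converges to some $\varphi_\infty$.

Together with Eq.~\eqref{shadow} this gives
\beq
\begin{split}
\|\psi-M\varphi_\infty\|&=\lim_{t\to\infty}\|U(t)\psi-U_0(t)\varphi_\infty\|\\
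&\le\sqrt{N\tau_1/ma^2}.
\end{split}
\eeq
By density, every unit vector lies within this distance of $\mathcal S$. Under condition \eqref{complete} the distance is less than one, whereas a unit vector orthogonal to $\mathcal S$ would lie at distance one. Thus $\mathcal S$ is the whole space and $M$ is unitary.

\textit{Two dimensions:}
In $d=2$, replacing $a$ by $a/s$ changes $H$ into $H-W\ln s$, where $W\ge0$ is the contact divided by $2\pi m$ \cite{WC12}. Eq.~\eqref{stab} at scattering length $a/s$ gives
\beq \label{w2}
\av W\le\frac{\av H+Bs^2}{\ln s}\qquad\text{for all } s>1 .
\eeq
The averages obey $\dot C=D$, $\dot H=-\omega^2D$ and $\dot D=2H+W-2\omega^2C$. For real $\gamma$ it follows that
\beq \label{p2}
\frac{d}{dt}P_\gamma^2=\frac{2\gamma\dot\gamma}{mN}\big(2B-\av W\big).
\eeq
The form $P_\gamma^2$ is still nonnegative, by Eqs.~\eqref{stab} and \eqref{gauge}.

In an unstable zone put $x_\pm=e^{\pm2\mu t}P_\mp^2$, $\Sigma=x_++x_-$ and $y=x_+-x_-$. By Eq.~\eqref{basis} and the triangle inequality, $\Sigma$ lies between two constant multiples of $\av{H+B+C/T^2}$. Choosing $s$ large in Eq.~\eqref{w2}, we find for each $\varepsilon\in(0,\mu)$ a constant $b_\varepsilon$ such that
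\beq
|\dot x_\pm\mp2\mu x_\pm|\le\varepsilon\Sigma+b_\varepsilon .
\eeq
Since $\Sigma\ge|y|$, this implies
\beq
\dot y\ge2(\mu-\varepsilon)y-2b_\varepsilon,\qquad\dot\Sigma\le2(\mu+\varepsilon)\Sigma+2b_\varepsilon .
\eeq
Suppose that $y$ is unbounded above. For each $\varepsilon$ it exceeds $b_\varepsilon/(\mu-\varepsilon)$ at some time, and from then on it grows with exponent at least $2(\mu-\varepsilon)$. Hence $t^{-1}\ln\Sigma\to2\mu$. Suppose instead that $y\le y_0$ for all $t$. Then $\dot x_-\le-2(\mu-\varepsilon)x_-+\varepsilon y_0+b_\varepsilon$, so $x_-$ and $\Sigma$ are bounded.

In a stable zone take $\Sigma=P_+^2+P_-^2$ for a bounded pair $\gamma_\pm$. Eqs.~\eqref{w2} and \eqref{p2} give $\dot\Sigma\le\varepsilon\Sigma+b_\varepsilon$ for every $\varepsilon>0$, so the growth is subexponential.

\end{document}
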